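# From position space equations to Picard–Fuchs systems and their monodromy for arbitrary Feynman graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishnyakov, Morozov and Reva wrote position space equations for the product of propagators of an arbitrary graph, and left open their relation to the Picard–Fuchs (PF) equations. We give the Fourier transform of these equations in closed form, in any dimension. For irrational dimension and generic masses we prove that, after saturation by one determinantal operator, they generate exactly the PF ideal, and that the PF system is irreducible. We then allow generic propagator powers, integrated vertices and arbitrary fixed kinematics. For every biconnected graph, the monodromy in a single momentum scale is Zariski dense in $GL_\chi$, where $\chi$ is the number of master integrals. In particular, the master integrals are algebraically independent.

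## 1 Introduction

Much of what is known about Feynman integrals comes from their differential equations. The integrals are holonomic [3], and algorithms produce the PF operators of a given graph [4]. Closed formulas for all graphs exist if one also differentiates in the masses [5], or if one frees all coefficients of the graph polynomials. In the second case the return to physical kinematics is the difficult step [6].

Position space offers another route. Mishnyakov, Morozov and Reva [1] observed that the product of propagators satisfies one ordinary differential equation for each pair of vertices. They argued that for $D\ge |V_\Gamma|-1$ these equations can be Fourier transformed. The operators were too large to write even for the triangle. Their relation to the PF system, seen for banana examples in [2], stayed open, and so did integration over vertices.

Whether such equations can be reduced further is a question about monodromy, which has been studied one family at a time since [7]. Irreducibility for bananas with generic powers was recently proved in [8]. The Zariski closure of the monodromy of the related Lauricella system is studied in [9], and several multiloop monodromy groups were reconstructed numerically in [10]. For general graphs, [11] conjectures that the Griffiths–Dwork annihilators have holonomic rank equal to the number of master integrals. We know of no determination of the Galois group for general graphs.

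We prove three statements.

- **The Fourier transform is a closed-form isomorphism of operator algebras.** It gives all momentum space equations up to contact terms (Theorem 1).
- **The position space equations determine the PF ideal exactly, and the PF system is irreducible** (Theorem 2).
- **For generic masses and propagator powers, the Galois group of every biconnected graph is the full general linear group** (Theorem 3).

Some ingredients are borrowed. The operators $Z_{ij}$ below are the Bessel operators of the cone of positive matrices [12]. Inversion of a linear space underlies the treatment of bananas in [13]. Section 5 adapts Larsen's fourth moment method and its use with Sidon sets [14]. Passing from a convolution group to a monodromy group follows an idea of Lawrence and Sawin [15].

## 2 The setting

### 2.1 Gram matrices

Let $\Gamma$ be a connected graph with vertices $0,\dots,n$, with $E\ge1$ edges and $L=E-n$ loops. Multiple edges are allowed. Edges joining a vertex to itself give constant factors and are excluded. The signature is Euclidean. The edge $e$ has squared mass $\mu_e>0$ and power $\nu_e\in\mathbb C$.

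Put $x_0=0$ and introduce the symmetric $n\times n$ matrices
$$Y_{ab}=\tfrac14\,x_a\cdot x_b,\qquad S_{ab}=k_a\cdot k_b .$$
We treat their entries as independent variables for every $D\in\mathbb C$. For integer $D<n$ the physical values lie on matrices of rank at most $D$.

Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis, $\epsilon_0=0$, and $b_{ij}=\epsilon_i-\epsilon_j$. The matrices $B_{ij}=b_{ij}b_{ij}^T$, $0\le i<j\le n$, form a basis of the symmetric matrices. The coordinates $z_{ij}=\operatorname{tr}(B_{ij}Y)$ are the squared distances divided by four. Up to a constant, the propagator is
$$G_e(z)=\int_0^\infty \alpha^{\nu_e-1-D/2}e^{-\mu_e\alpha-z/\alpha}\,d\alpha,\qquad \Big(z\partial_z^2+\big(\tfrac D2+1-\nu_e\big)\partial_z-\mu_e\Big)G_e=0. \tag{1}$$
The position space function is $\Pi_\Gamma(Y)=\prod_eG_e(z_e)$. Define
$$W(\alpha)=\sum_e B_e/\alpha_e,\qquad A=W^{-1},\qquad U=\det W\prod_e\alpha_e .$$
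Up to a constant, the Gaussian $e^{-\operatorname{tr}WY}$ has Fourier transform
$$\kappa=(\det W)^{-D/2}e^{-\operatorname{tr}AS}.$$
The momentum space integral is therefore
$$I_\Gamma(S)=\int_{\mathbb R_+^E}\Phi\,d\alpha,\qquad \Phi=\prod_e\alpha_e^{\nu_e-1}\;U^{-D/2}\,e^{-\mu\cdot\alpha-\operatorname{tr}AS}. \tag{2}$$

The matrix-tree theorem gives
$$U=\sum_{\text{spanning trees }T}\ \prod_{e\notin T}\alpha_e,\qquad U\operatorname{tr}AS=\sum_{\text{spanning 2-forests }T}s_T\prod_{e\notin T}\alpha_e, \tag{3}$$
where $s_T$ is the squared momentum flowing between the two components. Thus $A$ is regular wherever $U\ne0$, and $\det A=\prod_e\alpha_e/U$. For positive $\alpha$,
$$|A_{ab}|\le\sum_e\alpha_e,\qquad \det A\le(\min_e\alpha_e)(\max_e\alpha_e)^{n-1}. \tag{4}$$
The second bound holds because every edge lies in a spanning tree.

### 2.2 Integrands modulo total derivatives

Put $R^\circ=\mathbb C[\alpha,U^{-1}]$ and $R=\mathbb C[\alpha^{\pm1},U^{-1}]$. For a space $V$ of integrands, write $V/\partial=V/\sum_e\partial_{\alpha_e}V$.

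The space $R[S]\Phi/\partial$ describes the whole family of integrals with shifted $\nu$ and $D$. When all $\nu_e=1$ we also have
$$\mathcal M_\Gamma=R^\circ[S]\Phi/\partial .$$
Here the boundary terms at $\alpha_e=0$ are discarded, so $\mathcal M_\Gamma$ describes the maximal cut. The *PF ideal* is the annihilator of $[\Phi]\in\mathcal M_\Gamma$ in the Weyl algebra $\mathcal D_S$.

These definitions agree with the projective ones used in [4, 11] whenever $\omega=\sum_e\nu_e-LD/2$ is not an integer. To see this, put $F=U(\mu\cdot\alpha+\operatorname{tr}AS)$. For $h$ homogeneous of degree $d$ in $\alpha$, set
$$h\Phi\ \longmapsto\ \Gamma(\omega+d)\,h\prod_e\alpha_e^{\nu_e-1}\,U^{-D/2}(F/U)^{-\omega-d}. \tag{5}$$
This map is onto the projective integrands, and it takes total derivatives onto total derivatives. Its kernel is spanned by the total derivatives
$$\sum_e\partial_{\alpha_e}(\alpha_eh\Phi)=(\omega+d-F/U)\,h\Phi .$$
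Indeed, modulo these every element is homogeneous, and (5) is injective in each degree.

## 3 Fourier transform

### 3.1 The rule

Normalize matrix derivatives by $\partial_Y\operatorname{tr}(WY)=W$, and put
$$\hat W=-\partial_Y,\quad \delta=\det\hat W,\qquad \hat A=-\partial_S,\quad \Delta=\det\hat A .$$
The Weyl algebra $\mathcal D_Y$ is also the algebra of polynomial differential operators in the commuting variables $\hat W$. We may therefore invert $\delta$, and likewise $\Delta$. Write $\mathcal D'_Y=\mathcal D_Y[\delta^{-1}]$ and $\mathcal D'_S=\mathcal D_S[\Delta^{-1}]$.

For the moment let $W$ be an arbitrary invertible symmetric matrix. Let $\mathcal O=\mathbb C[W,(\det W)^{-1}]$ and consider
$$\mathcal V_x=\mathcal O[Y]\,e^{-\operatorname{tr}WY},\qquad \mathcal V_k=\mathcal O[S]\,\kappa .$$
We have
$$-\partial_We^{-\operatorname{tr}WY}=Ye^{-\operatorname{tr}WY},\qquad -\partial_W\kappa=\big(\tfrac D2A-ASA\big)\kappa . \tag{6}$$
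The substitution $S\mapsto ASA$ is invertible over $\mathcal O$. By induction on the degree, both spaces are free of rank one over $\mathcal O[\partial_W]$. Let $\Theta:\mathcal V_x\to\mathcal V_k$ be the $\mathcal O[\partial_W]$-linear isomorphism that sends $e^{-\operatorname{tr}WY}$ to $\kappa$.

On $\mathcal V_k$ the operator $\Delta$ equals $\det A$ plus a commuting locally nilpotent operator, so it is invertible. Normal ordering shows that $\hat P\mapsto\hat P\kappa$ is a bijection $\mathcal D_S'\to\mathcal V_k$. The same holds for $\mathcal D'_Y$ and $\mathcal V_x$. Define $\mathcal F$ by
$$\Theta\big(Pe^{-\operatorname{tr}WY}\big)=\mathcal F(P)\kappa .$$
Operators in $Y$ or $S$ commute with $\mathcal O[\partial_W]$, so $\Theta P=\mathcal F(P)\Theta$. Hence $\mathcal F:\mathcal D'_Y\to\mathcal D'_S$ is an isomorphism of algebras.

Clearly $\mathcal F(\hat W)=\hat A^{-1}$. Define constant coefficient operators $C_{ij}$ of order $n-1$ by expanding the adjugate, $\operatorname{adj}\hat A=\sum_{i<j}C_{ij}B_{ij}$. Together with (6) this gives
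$$\boxed{\ \mathcal F\Big(\frac{\partial}{\partial z_{ij}}\Big)=-C_{ij}\Delta^{-1},\qquad \mathcal F(z_{ij})=Z_{ij}:=\frac D2\,b_{ij}^T\hat Ab_{ij}-\sum_{c,d}S_{cd}\,(\hat Ab_{ij})_c(\hat Ab_{ij})_d\ } \tag{7}$$

### 3.2 Equations for an arbitrary graph

Let $\mathfrak a_{ij}\subset\mathbb C\langle z_{ij},\partial_{z_{ij}}\rangle$ be the annihilator of the product of the propagators joining $i$ and $j$. It consists of those left multiples of the minimal banana operator that have polynomial coefficients. For $\nu_e=1$ it contains the operator $\hat{\mathcal E}_{n_{ij}}$ of [1], with $\Lambda=2z\partial_z$, $X^2=4z$ and $m^2=-\mu$. Since $\Pi_\Gamma$ is a product of functions of separate variables, the $\mathfrak a_{ij}$ generate its annihilator. Set
$$J_\Gamma=\mathcal D_S\cap\sum_{i<j}\mathcal D'_S\,\mathcal F(\mathfrak a_{ij}). \tag{8}$$
In words, we transform the position space equations, clear denominators, and allow cancellation of $\Delta$ on the left.

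Call a function a *contact term* if a power of $\Delta$ kills it. Diagrams with a contracted edge are contact terms, since $\det A$ vanishes at $\alpha_e=0$. By (4), the integral $\Delta^NI_\Gamma=\int(\det A)^N\Phi\,d\alpha$ converges for positive definite $S$ and all large $N$. So the condition "$\Delta^N\hat PI_\Gamma=0$ for large $N$" makes sense even when (2) diverges.

To identify this condition, let $\rho$ be the image of the measure $\prod_e\alpha_e^{\nu_e-1-D/2}e^{-\mu\cdot\alpha}d\alpha$ under $\alpha\mapsto W(\alpha)$. It is a tempered measure carried by the open cone $\Omega$ of positive matrices, and
$$\Pi_\Gamma=\int e^{-\operatorname{tr}WY}d\rho,\qquad I_\Gamma=\int\kappa\,d\rho .$$
Given $P\in\mathcal D'_Y$, let $\Xi\in\mathcal O[\partial_W]$ satisfy $Pe^{-\operatorname{tr}WY}=\Xi e^{-\operatorname{tr}WY}$. Then also $\mathcal F(P)\kappa=\Xi\kappa$. With $\Xi^t$ the transposed operator, we claim that
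$$\delta^NP\,\Pi_\Gamma=0\ \ (N\gg0)\iff \Xi^t\rho=0\ \text{ on }\Omega\iff\Delta^N\mathcal F(P)I_\Gamma=0\ \ (N\gg0). \tag{9}$$

For large $N$, the function $\delta^NP\,\Pi_\Gamma$ is the Laplace transform of a tempered distribution supported in $\overline\Omega$. The restriction of this distribution to $\Omega$ is $(\det W)^N\Xi^t\rho$. The Laplace transform is injective. A tempered distribution supported on the boundary has finite order, so a power of $\det W$ kills it. This proves the first equivalence. The second follows by the same argument in the variable $A$, applied to the measure $(\det A)^{D/2+N_0}\rho$, which is finite for large $N_0$.

For a simple graph everything is explicit. If $i$ and $j$ are not joined, $\mathfrak a_{ij}$ is generated by $\partial_{z_{ij}}$. For a single edge, substitute $w=-\partial_z$ and $z=\partial_w$ in (1) to get
$$w^2\partial_w+\big(1+\nu_e-\tfrac D2\big)w-\mu_e . \tag{10}$$
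This operator has order one. Its only finite singular point is $w=0$, where the indicial polynomial is the nonzero constant $-\mu_e$. Hence it defines a simple module [17, §2.9] and generates $\mathfrak a_{ij}$. Applying (7) and clearing denominators gives
$$\mathbf E_{ij}=\begin{cases}C_{ij}^2\,Z_{ij}+\big(1+\nu_e-\tfrac D2\big)\,C_{ij}\Delta-\mu_e\Delta^2,& ij=e\text{ is an edge},\\[2pt] C_{ij},&\text{otherwise.}\end{cases} \tag{11}$$

These operators produce no contact terms. For a non-edge, $C_{ij}\Phi=0$. For an edge, $C_e\Phi=\alpha_e^{-1}\det A\,\Phi$ and $Z_e\kappa=\alpha_e^2\partial_{\alpha_e}\kappa$. The last identity gives
$$Z_e\Phi=\partial_{\alpha_e}(\alpha_e^2\Phi)+\big(\mu_e\alpha_e^2-(1+\nu_e-\tfrac D2)\alpha_e\big)\Phi .$$
Applying $C_e^2$, we obtain
$$\mathbf E_e\Phi=\partial_{\alpha_e}\big((\det A)^2\Phi\big).$$
The right side integrates to zero for $\operatorname{Re}\nu_e>0$ and $\operatorname{Re}D\le0$, and elsewhere by analytic continuation. We have proved the following.

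> **Theorem 1.** For every graph, all complex $D$ and $\nu_e$, and all positive masses, an operator in $\mathcal D_S$ annihilates $I_\Gamma$ up to contact terms if and only if it lies in $J_\Gamma$.
>
> For a simple graph, $\mathbf E_{ij}I_\Gamma=0$ for all $i<j$. Moreover, $\hat P\in J_\Gamma$ if and only if $\Delta^N\hat P\in\sum_{i<j}\mathcal D_S\mathbf E_{ij}$ for some $N$.

The operators (11) have order at most $2n$ and degree at most one in $S$, whatever the number of loops.

### 3.3 Example: the triangle

Use $s_1=k_1^2$, $s_2=k_2^2$, $s_0=(k_1+k_2)^2$ and $\partial_i=\partial/\partial s_i$. Then
$$\Delta=\partial_0\partial_1+\partial_0\partial_2+\partial_1\partial_2,\qquad C_{12}=-\partial_0 .$$
For unit powers, the equation of the edge $12$ is
$$\Big\{\partial_0^2\Big[s_1\partial_1^2+s_2\partial_2^2+(s_1+s_2-s_0)\partial_1\partial_2+\tfrac D2(\partial_1+\partial_2)\Big]+\big(2-\tfrac D2\big)\partial_0\Delta+\mu_{12}\Delta^2\Big\}I_\Gamma=0 .$$
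The other two follow by permuting the indices.

## 4 Relation to PF

In this section all $\nu_e=1$, $D\notin\mathbb Q$, and the $\mu_e$ are algebraically independent over $\mathbb Q(D)$. We show that $J_\Gamma$ is the PF ideal.

### 4.1 The position space module is simple

Let $\Phi_x=\prod_e\alpha_e^{-D/2}\,e^{-\mu\cdot\alpha-\operatorname{tr}WY}$ and $\mathcal N=\mathbb C[\alpha^{\pm1}][Y]\Phi_x/\partial$. The integrand factorizes over the edges. So $\mathcal N$ is the external tensor product of modules $\mathcal N_{ij}$ in the variables $z_{ij}$. Each $\mathcal N_{ij}$ is the tensor product over $\mathbb C[z_{ij}]$ of the simple modules (10) of the $p$ edges joining $i$ and $j$.

For $p=0$ this is the simple module $\mathbb C[z]$. For $p\ge1$ we look separately at $z\neq0$ and $z=0$.

On $z\ne0$, each factor is a Bessel equation. After a twist by $z^{D/4}$ its Galois group is $SL_2$, since $D$ is not an odd integer [18]. The Galois Lie algebra of the direct sum surjects onto each factor of $\mathfrak{sl}_2^{\,p}$, so it is isomorphic to $\mathfrak{sl}_2^{\,q}$ with $q\le p$. The exponential factors $e^{\pm2\sqrt{\mu_ez}}$ at infinity give a torus of dimension $p$ in the group, because the $\sqrt{\mu_e}$ are linearly independent over $\mathbb Q$. Thus $q=p$, and the tensor product is irreducible on $z\ne0$.

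At $z=0$, each factor is the minimal extension of a regular connection with exponents $0$ and $1-D/2$. Its completion is $\mathbb C[[z]]\oplus z^{-D/2}\mathbb C((z))$. The completed tensor product is a sum of $\mathbb C[[z]]$ and modules $z^{-jD/2}\mathbb C((z))$ with $1\le j\le p$. As $D\notin\mathbb Q$, it has no submodule or quotient supported at the origin.

Hence every $\mathcal N_{ij}$ is simple, and so is $\mathcal N$. Integration over $\alpha$ is a nonzero map, so it identifies $\mathcal N$ with $\mathcal D_Y\Pi_\Gamma$.

### 4.2 Comparison up to contact terms

On $R^\circ[S]\Phi$, inverting $\Delta$ is the same as inverting $\det A=\prod_e\alpha_e/U$, because the two differ by a commuting locally nilpotent operator. Localization is exact, so
$$\mathcal M_\Gamma[\Delta^{-1}]=R[S]\Phi/\partial,\qquad\text{and likewise}\qquad \mathcal N[\delta^{-1}]=R[Y]\Phi_x/\partial .$$
Pull $\Theta$ back along $\alpha\mapsto W(\alpha)$. By the chain rule it commutes with each $\partial_{\alpha_e}$. It therefore identifies these two modules, intertwines $P$ with $\mathcal F(P)$, and sends $[\Phi_x]$ to $[\Phi]$.

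The modules are nonzero, by (9) with $P=1$. So $\mathcal M_\Gamma[\Delta^{-1}]$ is a simple $\mathcal D_S'$-module, and the annihilator in $\mathcal D_S$ of its element $[\Phi]$ is $J_\Gamma$.

### 4.3 Removing the contact terms

Make the masses variables, as in Appendix A.2, and work over the algebraic closure $\bar{\mathsf k}$ of $\mathsf k=\mathbb C(\mu)$. Apply part (i) of the Lemma in Appendix A.1 to the closure of the graph $\{(\alpha,A(\alpha))\}$, with $g=U$ and $s=-D/2$. It shows that $R^\circ[\mu,S]\Phi/\partial$ is simple over the Weyl algebra in $\mu$ and $S$ together. By Galois descent and clearing denominators we obtain:

$(*)$ A $\mathcal D_S$-submodule of $\mathcal M_\Gamma$ that is stable under $\operatorname{Gal}(\bar{\mathsf k}/\mathsf k)$ and all $\partial_{\mu_e}$ is zero or the whole module.

The $\Delta$-torsion submodule is stable, and it is proper by Section 4.2. So it is zero, and the PF ideal equals $J_\Gamma$.

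The module $\mathcal M_\Gamma$ is the Fourier transform of a direct image of a holonomic module, so it has finite length. Let $V$ be a simple submodule. Since $\mathcal M_\Gamma[\Delta^{-1}]$ is simple, $\mathcal M_\Gamma/V$ is $\Delta$-torsion. A second simple submodule would embed in this quotient, which is impossible. So $V$ is unique, and hence Galois stable.

The map $V\to\mathcal M_\Gamma/V$ given by $v\mapsto\partial_{\mu_e}v$ is linear over $\bar{\mathsf k}$ and $\mathcal D_S$. It goes from a simple torsion-free module to a torsion module, so it vanishes. Now $(*)$ gives $V=\mathcal M_\Gamma$.

> **Theorem 2.** Let $\Gamma$ be any graph with unit propagator powers. Let $D\notin\mathbb Q$, and let the $\mu_e$ be algebraically independent over $\mathbb Q(D)$. Then the PF ideal equals $J_\Gamma$, and $\mathcal M_\Gamma=\mathcal D_S/J_\Gamma$ is a simple $\mathcal D_S$-module.

In particular, momentum derivatives of the single class $[\Phi]$ generate all master integrals of the maximal cut.

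Integrating over a vertex $v$ imposes the linear conditions $k_v\cdot k_a=0$ on $S$. Imposing linear conditions $\ell_1=\dots=\ell_r=0$ commutes with taking the quotient by total derivatives. So the module of any diagram with integrated vertices is
$$\mathcal D_S\big/\big(J_\Gamma+\ell_1\mathcal D_S+\dots+\ell_r\mathcal D_S\big).$$
Its PF ideal is thus the restriction ideal of $J_\Gamma$, as suggested in the conclusion of [1].

## 5 Minimality and monodromy

We now consider the full integral as a function of one scale, $S=tS_0$. The complex symmetric matrix $S_0$ is fixed, and integrated vertices and light-like legs are allowed. We assume:

- $\Gamma$ is biconnected, meaning that $E\ge2$ and there is no cut vertex;
- $Q(\alpha)=\operatorname{tr}(AS_0)$ is not identically zero;
- $D\notin\mathbb Q$, and the $2E$ numbers $\nu_e,\mu_e$ are algebraically independent over $\mathbb Q(D,S_0)$.

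The first two assumptions only exclude trivial cases. A cut vertex makes the integral a product, and $Q=0$ makes it constant.

The polynomial $U$ involves every variable, since $\Gamma$ has no bridge. It is also irreducible. Indeed, it is multilinear, so a factorization would split the cycle matroid of $\Gamma$ into a direct sum.

Following Appendix A.2, treat $\nu$ and $\mu$ as variables. Put $\mathsf k=\mathbb C(\nu,\mu)$, $\mathbb K=\mathsf k(t)$ and
$$H=(\mathbb K\otimes R)\Phi/\partial .$$
By (5), $H$ is the top twisted cohomology of $\mathbb P^{E-1}\setminus\{\alpha_1\cdots\alpha_EUF=0\}$. Its dimension $\chi$ is the absolute value of the Euler characteristic of this variety at generic $t$. This is the Loeser–Sabbah theorem [16], applied in the chart $\alpha_E=1$ with $\omega$ held fixed. The connection $\partial_t$ on $H$ has regular singularities [19]. Its Galois group is therefore the Zariski closure of its monodromy [18].

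The space $H$ also carries the derivations $\partial_{\mu_e}$ and the shifts $\sigma_e:\nu_e\mapsto\nu_e+1$. All these operators commute, and
$$\sigma_e[\Phi]=[\alpha_e\Phi]=-\partial_{\mu_e}[\Phi]. \tag{12}$$

### 5.1 Two exponents at infinity

By (3), $Q$ vanishes when the variables of a spanning tree are set to zero. So every spanning tree contains a minimal nonempty set of edges $T$ with $Q|_{\alpha_T=0}=0$. Here $U_T=U|_{\alpha_T=0}\ne0$. Let $\alpha'$ denote the variables outside $T$. Since $UQ$ is multilinear and $T$ is minimal,
$$c_e(\alpha')=\partial_{\alpha_e}Q|_{\alpha_T=0}\ne0\qquad(e\in T).$$
We show that $-\nu(T)=-\sum_{e\in T}\nu_e$ is an exponent of $H$ at $t=\infty$.

Substitute $\alpha_e=\beta_e/t$ for $e\in T$, so that $tQ=\sum_ec_e\beta_e+O(1/t)$. Expand each integrand formally in $1/t$ and apply the rule
$$\beta_e^{\nu_e+a-1}e^{-c_e\beta_e}d\beta_e\ \longmapsto\ \frac{\Gamma(\nu_e+a)}{\Gamma(\nu_e)}\,c_e^{-\nu_e-a},\qquad a\in\mathbb Z .$$
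The rule kills $\beta$-derivatives and commutes with $\alpha'$-derivatives. It therefore defines a $\mathbb K$-linear map commuting with $\partial_t$,
$$H\to t^{-\nu(T)}H_T((1/t)),\qquad [\Phi]\mapsto t^{-\nu(T)}\big([\Psi]+O(1/t)\big),$$
where
$$H_T=\big(\mathsf k\otimes\mathbb C(\alpha')\big)\Psi/\partial,\qquad\Psi=\Psi_0\,e^{-\mu'\cdot\alpha'},\qquad \Psi_0=U_T^{-D/2}\prod_{e\in T}c_e^{-\nu_e}\prod_{f\notin T}\alpha_f^{\nu_f-1}.$$

It remains to check that $[\Psi]\ne0$. Suppose otherwise. Then $p(\nu,\mu)\Psi=\sum_f\partial_{\alpha_f}(h_f\Psi)$, with $p\ne0$ and all $h_f$ polynomial in $\nu,\mu$. The map $\mu'^{\,a}h\,e^{-\mu'\cdot\alpha'}\mapsto\partial_{\alpha'}^ah$, for $h$ independent of $\mu'$, kills total derivatives. Hence $p(\nu,\mu_T,\partial_{\alpha'})\Psi_0=0$.

Expand $\Psi_0$ as an iterated series, a constant times $\alpha'^{\,b}(1+\text{lexicographically higher terms})$. No $b_f$ is an integer, since $b_f-\nu_f$ does not depend on $\nu_f$. If $p_a\partial^a$ is the lexicographically largest term of $p$, the coefficient of $\alpha'^{\,b-a}$ in $p\Psi_0$ is a nonzero multiple of
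$$p_a\prod_fb_f(b_f-1)\cdots(b_f-a_f+1)\ne0 .$$
This is a contradiction, so $-\nu(T)$ is an exponent.

Choose a spanning tree avoiding some edge of $T$. It contains a second such set $T'\ne T$. We obtain two exponents whose difference $\nu(T)-\nu(T')$ is irrational. Hence **$\chi\ge2$, and the Galois group is infinite modulo scalars.**

### 5.2 The square of the integral

Consider finite-dimensional $\mathbb K$-spaces with commuting actions of $\sigma_e^{\pm1}$, $\partial_{\mu_e}$ and $\partial_t$. They form a Tannakian category with field of constants $\mathbb C$. The subcategory generated by one object is neutral [20, Cor. 6.20]. So $H$ corresponds to a faithful representation of a complex algebraic group $\mathcal G$.

The object $H\otimes H$ is built from the integrand $\Phi(\alpha)\Phi(\tilde\alpha)$. The parameters $\nu,\mu,t$ couple to the components of
$$f(\alpha,\tilde\alpha)=\big(\alpha_e\tilde\alpha_e,\ \alpha_e+\tilde\alpha_e,\ Q(\alpha)+Q(\tilde\alpha)\big)\in(\mathbb C^*)^E\times\mathbb C^{E+1}.$$
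Let $\bar Z$ be the closure of the graph of $Q(\alpha)+Q(\tilde\alpha)$ in $(\mathbb C^*)^{2E}\times\mathbb C$. The map $f$ is finite on $\bar Z$, because $\alpha_e$ and $\tilde\alpha_e$ are the roots of a monic quadratic with invertible constant term.

The points of a fibre differ by exchanging $\alpha_e\leftrightarrow\tilde\alpha_e$ for $e$ in some set $X$ of edges. Suppose that a nonempty proper $X$ preserves $Q(\alpha)+Q(\tilde\alpha)$ identically. Fixing a generic $\tilde\alpha$ then gives
$$Q=Q_1(\alpha_X)+Q_2(\alpha_{X^c}).$$
Since $U$ is irreducible and involves all variables, $Q$ has no pole along $U=0$. So $Q$ is a linear form $\sum_e q_e\alpha_e$. But $UQ$ is multilinear, and its coefficient of $\alpha_e^2$ is $q_e\partial_{\alpha_e}U$. Thus $Q=0$, contrary to assumption.

The generic fibre of $f$ is therefore $\{(\alpha,\tilde\alpha),(\tilde\alpha,\alpha)\}$. Apply part (ii) of the Lemma with $g=U(\alpha)U(\tilde\alpha)$. Passing from polynomial to rational coefficients takes a simple module to a simple module or to zero. As $\chi\ge2$, **both $\operatorname{Sym}^2H$ and $\wedge^2H$ are simple.**

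It follows that $H$ is simple, so $\mathcal G$ is reductive. The two squares have different dimensions, and hence
$$\dim\operatorname{End}_{\mathcal G}(H\otimes H^*)=\dim\operatorname{End}_{\mathcal G}(H\otimes H)=2 .$$
Therefore $\operatorname{End}H=\mathbb K\oplus\mathfrak{sl}(H)$, and $\mathfrak{sl}(H)$ is a simple object.

### 5.3 Back to one variable

Extend the constants to $\bar{\mathsf k}$. A *construction* is a finite direct sum of spaces $H^{\otimes a}\otimes H^{*\otimes b}$. Let $\mathfrak g\subset\operatorname{End}H$ consist of the endomorphisms that preserve every $\partial_t$-stable subspace of every construction. By Katz [21], $\mathfrak g$ becomes conjugate, over an extension field, to the Lie algebra of the Galois group of $(H,\partial_t)$.

The algebra $\mathfrak g$ is stable under $\partial_t$. It is stable under $\operatorname{Gal}(\bar{\mathsf k}/\mathsf k)$ and under any extension of $\sigma_e$ to $\bar{\mathsf k}$, since these permute the $\partial_t$-stable subspaces.

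It is also stable under $\partial_{\mu_e}$. Let $V$ be a $\partial_t$-stable subspace of a construction $C$. Then
$$\{(v,c)\in V\oplus C:\ c-\partial_{\mu_e}v\in V\}$$
is a $\partial_t$-stable subspace of $C\oplus C$. Applying $\varphi\in\mathfrak g$ to $(v,\partial_{\mu_e}v)$ shows that $[\partial_{\mu_e},\varphi]$ preserves $V$.

Thus $\mathfrak g$ descends to a subobject of $\mathbb K\oplus\mathfrak{sl}(H)$. By Section 5.2 it either consists of scalars or contains $\mathfrak{sl}(H)$. Section 5.1 excludes the first case. So the Galois group contains $SL_\chi$.

### 5.4 The determinant

Let $\theta=t\partial_t$, and let $H_\lambda$ be its generalized eigenspace with eigenvalue $\lambda$ in $H\otimes\bar{\mathsf k}((1/t))$. By regularity, the eigenvalues form finitely many classes modulo $\mathbb Z$. Every element is a series $\sum_\lambda h_\lambda$ with $h_\lambda\in H_\lambda$ and with $\lambda$ bounded above in each class.

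Extend $\sigma_e$ to $\bar{\mathsf k}$. Then $\sigma_eH_\lambda=H_{\sigma_e\lambda}$. Also $\partial_{\mu_e}H_\lambda\subset H_\lambda$, because the commutator $[\partial_{\mu_e},\theta-\lambda]$ is a constant.

Let $\Lambda$ be the set of $\lambda$ that occur in the series of $[\Phi]$. It meets every class, since $[\Phi]$ generates the irreducible connection $H$. By (12), $\sigma_e\Lambda\subset\Lambda$.

Choose $N>0$ such that $\sigma_e^N$ fixes every class. It translates each class by an integer. This integer is at most zero, because $\Lambda$ is bounded above in that class. For $e\in T$, it equals $-N$ on the class of $-\nu(T)$.

The exponent of $\det H$ is $\xi=\sum\lambda\dim H_\lambda$, summed over one representative of each class. We have shown that $\sigma_e^N\xi-\xi$ is a negative integer. So $\xi\notin\mathbb Q$, and the determinant of the monodromy at infinity has infinite order. The Galois group is $GL_\chi$.

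### 5.5 The integrals

Return to numerical parameters. For small $|t|$, the integrals $\int h\Phi\,d\alpha$ with $h\in R$ converge when the $\operatorname{Re}\nu_e$ are large. They continue meromorphically in $\nu$, with poles on hyperplanes defined over $\mathbb Q(D)$ [22]. Our parameters avoid these poles, so integration defines a solution of $H$. This solution is nonzero, since the moments of a nonzero exponentially decaying density cannot all vanish.

Its values on a basis of $H$ are the master integrals. They form a column of a fundamental matrix. The entries of that matrix generate a field of transcendence degree $\dim GL_\chi=\chi^2$ over $\mathbb C(t)$ [18], so they are algebraically independent.

> **Theorem 3.** Under the three assumptions of this section, the monodromy of the master integrals in $t$ is Zariski dense in $GL_\chi(\mathbb C)$. The minimal differential operator of $I_\Gamma(tS_0)$ is irreducible and has order exactly $\chi$. The $\chi$ master integrals are algebraically independent over $\mathbb C(t)$.

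For a banana with $E$ edges, the sets $T$ are the single edges, and $\chi=2^E-1$ [16]. For the two-point kite, whose two middle vertices are integrated, the sets $T$ are the four paths between the external vertices.

## 6 Conclusion

The Klein–Gordon equation of each line contains the entire PF system of a graph with generic masses.

- The Fourier transform is the substitution (7). Its only denominator is $\det\partial_S$, and it needs no lower bound on $D$.
- For a general graph, the factorization seen for bananas in [2] becomes an equality between the PF ideal and $J_\Gamma$. Vertex integration is restriction of this ideal.
- With generic powers, the master integrals of a biconnected graph satisfy no polynomial relation, even along one ray of momenta.

Several cases remain open. We have not described the exceptional masses and dimensions, and massless lines are not covered. For unit powers we prove that the maximal cut system is irreducible, but we do not determine its Galois group. For multiple edges, the one-variable ideals $\mathfrak a_{ij}$ still have to be computed, starting for instance from the determinant formula in [1, 2].

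## Appendix A. Two tools

### A.1 Direct images

**Lemma.** Let $\bar Z$ be an irreducible affine variety, and let $g\ne0$ be a regular function such that $Z=\{g\ne0\}$ is smooth. Let $f=(u,a):\bar Z\to(\mathbb C^*)^p\times\mathbb C^q$ be finite, and let $s\notin\mathbb Q$. Let $\mathcal P$ be the space of top forms $\eta\,g^su^\nu e^{-y\cdot a}$ modulo exact forms, where $\eta$ is regular on $Z$ and polynomial in $\nu,y$. Regard $\mathcal P$ as a module over the algebra generated by $\nu$, $y$, $\partial_y$ and the shifts of $\nu$ by $\pm1$.

(i) If $f$ is generically injective, then $\mathcal P$ is simple.

(ii) Suppose that the generic fibre of $f$ is a pair of points exchanged by an involution of $Z$ preserving $f$ and $g$. Then both eigenspaces of the involution on $\mathcal P$ are simple.

*Proof.* The algebra is that of differential operators on $(\mathbb C^*)^p\times\mathbb C^q$. Here $u_i$ is the shift, $\nu_i=-u_i\partial_{u_i}$, $a_j=-\partial_{y_j}$ and $y_j=\partial_{a_j}$. By the de Rham formula for direct images, $\mathcal P$ is the degree zero direct image of $\mathcal O_Zg^s$. We use the Riemann–Hilbert correspondence [23]. Let $\mathcal L$ be the corresponding rank one local system, shifted by $\dim Z$, and write $f$ also for its restriction to $Z$.

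Resolve $\bar Z$ so that the complement of $Z$ is a normal crossing divisor. The function $g$ vanishes on each component, and $s\notin\mathbb Q$. So $\mathcal L$ has nontrivial monodromy around each component, and its extension by zero equals its derived direct image. The resolution is proper over the target, hence $Rf_!\mathcal L=Rf_*\mathcal L$. This complex is perverse, because $f$ is affine and quasi-finite on $Z$ [24, 4.1.3].

Let $\mathcal K$ be a perverse sheaf supported on a proper closed subset of $f(\bar Z)$. Then $f^*\mathcal K$ lies in perverse degrees $\le0$ and is supported on a proper closed subset of $Z$. Therefore
$$\operatorname{Hom}(\mathcal K,Rf_*\mathcal L)=\operatorname{Hom}(f^*\mathcal K,\mathcal L)=0 .$$
Dually, $Rf_!\mathcal L$ has no quotient with such support. So the direct image is the minimal extension of its generic local system. That local system has rank one in case (i). In case (ii) it has two eigenspaces of rank one. Minimal extensions of rank one local systems are simple. ∎

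### A.2 Generic parameters

Let $\mathsf k_0$ be $\mathbb Q(D)$ in Section 4 and $\mathbb Q(D,S_0)$ in Section 5. The fields $\bar{\mathsf k}$ and $\mathbb C$ are algebraically closed, and both have transcendence degree continuum. Given parameter values that are algebraically independent over $\mathsf k_0$, there is thus a field isomorphism $\bar{\mathsf k}\to\mathbb C$ that fixes $\mathsf k_0$ and sends each variable to its value.

All our modules are defined over the field generated by $\mathsf k_0$ and the parameters. Statements about submodules, annihilators, exponents and differential Galois groups therefore pass in both directions between formal and numerical parameters.
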